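\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\rd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbT}{\mathbb T}

\begin{document}

\title{A scaling proof of enhanced dissipation for the incompressible 3D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jeong and Yoneda on enhanced dissipation for the unforced 3D Navier-Stokes equations. The initial data consist of two sine waves, and all the solutions are obtained by exactly rescaling one profile which does not depend on the viscosity. No approximate solution or error estimate is needed.
\end{abstract}

\section{Introduction}

According to the zeroth law of turbulence, a turbulent fluid keeps losing kinetic energy at a definite rate however small its viscosity is; see \cite{F} for the role of this law in Kolmogorov's theory and \cite{Va} for the empirical evidence. Our setting is the unforced Navier-Stokes system on $\bbT^3=(\mathbb R/\mathbb Z)^3$,
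\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\rd_t u^\nu+u^\nu\cdot\nabla u^\nu+\nabla p=\nu\Delta u^\nu,\\
&\nabla\cdot u^\nu=0,\\
&u^\nu(t=0)=u_0^\nu,
\end{aligned}
\right.
\end{equation}
with velocity $u^\nu$, pressure $p$ and viscosity $\nu>0$. The energy that a smooth solution loses up to time $\tau$ is
\begin{equation}\label{balance}
\frac12\nrm{u_0^\nu}_{L^2}^2-\frac12\nrm{u^\nu(\tau)}_{L^2}^2=\nu\int_0^\tau\nrm{\nabla u^\nu(t)}_{L^2}^2\,dt .
\end{equation}
When the data may depend on $\nu$, this quantity can stay away from zero for a trivial reason: diffusion alone destroys data which oscillate fast enough. To isolate the effect of the nonlinearity, Jeong and Yoneda \cite{JY} measured \eqref{balance} against the corresponding loss for the heat flow
\begin{equation}\label{heat}
\left\{
\begin{aligned}
&\rd_t u^{\nu,heat}=\nu\Delta u^{\nu,heat},\\
&u^{\nu,heat}(t=0)=u_0^\nu .
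\end{aligned}
\right.
\end{equation}
We prove the following statement, whose second part is their main theorem.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ with the following property. Whenever $0<\nu\le\tau\le1$, there is a smooth divergence-free $u_0^\nu$ on $\bbT^3$ with $\nrm{u_0^\nu}_{L^2}=1$ for which the solution of \eqref{NS} is global and smooth, and
\begin{equation}\label{general}
\nu\int_0^\tau\nrm{\nabla u^\nu(t)}_{L^2}^2\,dt\ge c,
\qquad
\nu\int_0^\tau\nrm{\nabla u^{\nu,heat}(t)}_{L^2}^2\,dt\le C\sqrt{\frac\nu\tau}.
\end{equation}
In particular, for $\alpha\in(0,3/4)$ and $\nu_n=2^{-2n}$, there are smooth data $\{u_0^{\nu_n}\}_{n\ge1}$ of unit $L^2$ norm such that
\begin{equation}\label{JY1}
\liminf_{n\to\infty}\nu_n\int_0^{\nu_n^{2\alpha/3}}\nrm{\nabla u^{\nu_n}(t)}_{L^2}^2\,dt\ge c
\end{equation}
and, for every $n\ge1$,
\begin{equation}\label{JY2}
\nu_n\int_0^{\nu_n^{2\alpha/3}}\nrm{\nabla u^{\nu_n,heat}(t)}_{L^2}^2\,dt\le C\nu_n^{2\alpha/3}\bigl(1+\nu_n^{1-2\max\{1/2,\alpha\}}\bigr).
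\end{equation}
The last bound tends to zero as $n\to\infty$.
\end{theorem}

Thus on any timescale $\tau\le1$ with $\nu/\tau\to0$, the Navier-Stokes flow can lose a fixed fraction of its energy while the heat flow loses a vanishing one. For $\tau=\nu^{2\alpha/3}$, this extends the range in which enhancement is obtained from $\alpha<3/4$ to $\alpha<3/2$.

\begin{remark}
As in \cite{JY}, we use a horizontal shear which transports a vertical velocity. Such flows go back to DiPerna and Majda \cite{DM}; see \cite{BTW} for the viscous case. The proof in \cite{JY} takes a smoothed triangular shear, approximates its heat evolution, builds an approximate vertical velocity in the region where the shear is linear, and controls the errors by an energy estimate. Another way to bound the dissipation of a transported quantity from below is to compare it with the inviscid solution, as in the criteria of Drivas, Elgindi, Iyer and Jeong \cite{DEIJ}; see also \cite{EL,FFHMQ}. This again requires an estimate for a difference, together with growth bounds for the inviscid solution. Among related results, we mention an earlier construction based on vortex stretching \cite{JY0}, anomalous dissipation in the presence of a force \cite{BD}, and unforced examples in the whole space in which the heat flow already accounts for the loss \cite{LYZ}.
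\end{remark}

\begin{remark}
Let a sinusoidal shear of amplitude $A$ and frequency $N$ act on a wave of streamwise frequency $K$. It is standard that this leads to a one-dimensional heat equation with an imaginary potential \cite{BW,BCZ}. In the natural variables of the shear, the only parameter left is the strength $2\pi KA/(\nu N^2)$ of that potential. The works \cite{BW,BCZ} concern large values of this parameter, and in \cite{JY} the corresponding number is of order $\nu^{-\alpha}$. Our observation is that \emph{it can be set equal to one}. We take $1/N$ to be the diffusion length $\sqrt{\nu\tau}$, as in Prandtl's boundary layer scaling, so that the shear itself decays on the timescale $\tau$. This is compatible with the heat bound because the required amplitude $A$ is small, whereas in \cite{JY} it is of order one. The lower bound then comes down to the fact that one fixed function is not constant in space.
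\end{remark}

\medskip

\noindent\textbf{Notations.} We write $\bbT=\mathbb R/\mathbb Z$, and $L^2$ norms are taken over $\bbT^3$. The least integer not smaller than $r$ is $\lceil r\rceil$; note that $r\le\lceil r\rceil\le2r$ for $r\ge1$.

\section{Proof of the main theorem}

Keeping the labels of \cite{JY}, we look for a solution
\[
u^\nu(t,x)=\bigl(u^L(t,x_2),\,0,\,u^S(t,x_1,x_2)\bigr).
\]
Such a field is divergence-free, and $u^\nu\cdot\nabla u^\nu=(0,0,u^L\rd_{x_1}u^S)$. It therefore solves \eqref{NS} with $p=0$ provided that
\begin{equation}\label{reduced}
\rd_tu^L=\nu\rd_{x_2}^2u^L,
\qquad
\rd_tu^S+u^L\rd_{x_1}u^S=\nu\Delta u^S .
\end{equation}
Smooth solutions of \eqref{NS} are determined by their data (see \cite{MB}), so it is enough to exhibit one with the required properties.

\subsection{Choice of the shear $u^L$}

Given $0<\nu\le\tau\le1$, put
\[
\eps=\sqrt{\nu/\tau}\le1,\qquad
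N=\bigl\lceil(\nu\tau)^{-1/2}\bigr\rceil,\qquad
K=\bigl\lceil(\nu\tau^3)^{-1/4}\bigr\rceil,\qquad
A=\frac{\nu N^2}{2\pi K}.
\]
The two numbers being rounded are at least $1$, and hence
\begin{equation}\label{sizes}
1\le\nu\tau N^2\le4,\qquad
\nu\tau K^2\le4\eps,\qquad
A\le\frac1{\tau K}\le\sqrt\eps .
\end{equation}
The first equation in \eqref{reduced} is solved by
\[
u^L(t,x_2)=A\,V(\nu N^2t,Nx_2),\qquad\text{where}\quad V(s,y)=e^{-4\pi^2s}\sin(2\pi y).
\]

\subsection{Choice of the vertical velocity $u^S$}

Let $F:[0,\infty)\times\bbT\to\mathbb C$ be the smooth solution of the linear heat equation with potential
\begin{equation}\label{profile}
\rd_sF+iVF=\rd_y^2F,\qquad F(0,y)=1 .
\end{equation}
(It is the sum of the Duhamel series, whose $j$-th term has $H^m(\bbT)$ norm at most $(C_ms)^j/j!$ for each $m$.) No parameter appears in \eqref{profile}, so
\[
D:=\int_0^1\!\!\int_{\bbT}|\rd_yF(s,y)|^2\,dy\,ds
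\]
is an absolute constant. Moreover $D>0$. Otherwise $F$, and with it $\rd_sF$, would be independent of $y$ for $0\le s\le1$, whereas \eqref{profile} gives $\rd_sF(0,y)=-i\sin(2\pi y)$.

Now write $(s,y)=(\nu N^2t,Nx_2)$ and $E(t,x_1)=e^{2\pi iKx_1-4\pi^2\nu K^2t}$. Since $\rd_tE=\nu\rd_{x_1}^2E$ and $2\pi KA=\nu N^2$, we have
\[
(\rd_t+u^L\rd_{x_1}-\nu\Delta)(EF)
=E\Bigl(\nu N^2(\rd_sF-\rd_y^2F)+2\pi iKA\,VF\Bigr)=0 .
\]
The operator on the left has real coefficients, so the second equation in \eqref{reduced} is solved by
\begin{equation}\label{uS}
u^S(t,x_1,x_2)=B\operatorname{Im}\bigl(E(t,x_1)\,F(\nu N^2t,Nx_2)\bigr),\qquad B=\sqrt{2-A^2}.
\end{equation}
Here $1\le B^2\le2$ by \eqref{sizes}. As $N$ and $K$ are positive integers, we have obtained a global smooth solution of \eqref{NS} on $\bbT^3$, with
\begin{equation}\label{data}
u_0^\nu=\bigl(A\sin(2\pi Nx_2),\,0,\,B\sin(2\pi Kx_1)\bigr),\qquad
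\nrm{u_0^\nu}_{L^2}^2=\frac{A^2+B^2}2=1 .
\end{equation}

\subsection{Completion of the proof}

For every $z\in\mathbb C$, the mean of $(\operatorname{Im}(ze^{2\pi iKx_1}))^2$ over $x_1\in\bbT$ is $|z|^2/2$. Differentiating \eqref{uS} in $x_2$ therefore gives
\[
\nrm{\nabla u^\nu(t)}_{L^2}^2\ge\nrm{\rd_{x_2}u^S(t)}_{L^2}^2
=\frac{B^2N^2}2\,e^{-8\pi^2\nu K^2t}\int_{\bbT}|\rd_yF(\nu N^2t,y)|^2\,dy .
\]
We integrate in time, substitute $s=\nu N^2t$, and use $B\ge1$ and \eqref{sizes}:
\[
\nu\int_0^\tau\nrm{\nabla u^\nu(t)}_{L^2}^2\,dt
\ge\frac{e^{-32\pi^2\eps}}2\int_0^{\nu\tau N^2}\!\!\!\int_{\bbT}|\rd_yF|^2\,dy\,ds
\ge\frac{e^{-32\pi^2}}2\,D=:c .
\]
The heat flow does not increase the $L^2$ norm of the gradient, so \eqref{data} and \eqref{sizes} yield
\[
\nu\int_0^\tau\nrm{\nabla u^{\nu,heat}(t)}_{L^2}^2\,dt
\le\nu\tau\nrm{\nabla u_0^\nu}_{L^2}^2
=2\pi^2\nu\tau\,(A^2N^2+B^2K^2)\le24\pi^2\eps .
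\]
This proves \eqref{general} with $C=24\pi^2$.

Finally, let $\alpha\in(0,3/4)$, and take $\nu=\nu_n$ and $\tau=\nu^{2\alpha/3}\in[\nu,1]$. Then
\[
\sqrt{\nu/\tau}=\nu^{2\alpha/3}\,\nu^{1/2-\alpha}
\le\nu^{2\alpha/3}(1+\nu^{1-2\alpha})
\le\nu^{2\alpha/3}\bigl(1+\nu^{1-2\max\{1/2,\alpha\}}\bigr),
\]
so \eqref{general} gives \eqref{JY1} and \eqref{JY2}. The last expression is at most $2\nu^{2\alpha/3}+\nu^{1-4\alpha/3}$, which tends to zero with $\nu$. \qed

\end{document}
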